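# Local limit of sparse random graphs on surfaces of linear genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S(n,m)$ be a uniformly random graph on $\{1,\dots,n\}$ with $m$ edges that embeds in a closed surface of Euler genus $h\sim\theta n$, where $\theta>0$. We determine its local weak limit throughout the range $m\le n+h+o(n)$, for orientable and non-orientable surfaces. In contrast to the planar case, the limit is discontinuous in the average degree: it jumps at $m=n+h$. The jump takes place in a window of width $n/\log n$, in which the limit runs through a new one-parameter family of random trees. The window contains two critical points, whose positions depend on orientability. Hence two surfaces with the same Euler characteristic can give different local limits. We also count the embeddable graphs in the window up to a factor $e^{o(n)}$.

## 1. Introduction and results

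### 1.1. Motivation

Given a closed surface $\Sigma$, let $\mathcal S(n,m)$ be the class of simple graphs on $[n]=\{1,\dots,n\}$ with $m$ edges that embed in $\Sigma$, and let $S(n,m)$ be uniform on this class. On the sphere this is the random planar graph $P(n,m)$. When the genus is large enough it is the Erdős–Rényi graph $G(n,m)$. This paper concerns the local structure between these extremes.

Write $B_\ell(G,v)$ for the ball of radius $\ell$ around $v$, rooted at $v$. Following Benjamini and Schramm [4] and Aldous and Steele [1], a random rooted graph $T$ is the *local weak limit* of $G=G(n)$ if, for every $\ell$, the ball around a uniform vertex of $G$ converges in distribution to $B_\ell(T)$.

If $2m/n\to c$, the limit of $G(n,m)$ is the Galton–Watson tree $\mathrm{GWT}(c)$ with offspring distribution $\mathrm{Po}(c)$; see [13]. The planar case involves the *Skeleton tree* $T_\infty$, an infinite ray rooted at its end with an independent $\mathrm{GWT}(1)$ attached at each vertex. Mixtures of random rooted graphs are written as linear combinations.

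**Theorem 1.1** (Kang and Missethan [15]). *Let $2m/n\to c\in[0,2]$ and $m\le n+o(n(\log n)^{-2/3})$. The local weak limit of $P(n,m)$ is $\mathrm{GWT}(c)$ if $c\le1$, and $(c-1)T_\infty+(2-c)\mathrm{GWT}(1)$ if $c\ge1$.*

This limit is continuous in $c$, and it is the same on every fixed orientable surface [15]. Further results on fixed surfaces can be found in [9, 16], and Stufler [21] determined the local limit of the uniform connected planar graph on $n$ vertices.

To pass from $P(n,m)$ to $G(n,m)$, the surface has to grow. Dowden, Kang, and Krivelevich [11] found the genus of $G(n,m)$ to first order, and it is linear in $n$ when $c>1$. Random graphs on growing surfaces were studied in [12] and by McDiarmid and Saller [17, 18], who counted the $n$-vertex graphs of linear genus up to a factor $e^{O(n)}$.

For *maps* of linear genus, local limits were found by Angel, Chapuy, Curien, and Ray [2] in the one-face case, and by Budzinski and Louf [7, 8] for triangulations and bipartite maps. A map comes with an embedding, whereas $S(n,m)$ counts a graph once however many embeddings it has. This difference causes the phase transition described below.

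### 1.2. Main results

Throughout, $\Sigma=\Sigma(n)$ has Euler genus $h=h(n)$, which is twice the number of handles or the number of crosscaps. We assume
$$h/n\to\theta\in(0,\infty).$$
Either all the surfaces are orientable, and we put $\iota=0$, or none is, and we put $\iota=1$. Logarithms are natural, and *whp* means with probability tending to one.

We write $G\Rightarrow T$ if the following holds for every $\ell$, every rooted graph $H$ and every $\varepsilon>0$. With probability $1-e^{-\Omega(n)}$, the proportion of vertices $v$ with $B_\ell(G,v)\cong H$ is within $\varepsilon$ of $\mathbb P[B_\ell(T)\cong H]$. In particular, $T$ is then the local weak limit of $G$.

By Euler's formula, a connected graph embeds in $\Sigma$ without needing additional faces until $m$ reaches about $n+h$. We begin below this threshold. For $\lambda>1$, let $\lambda_*<1$ satisfy $\lambda_*e^{-\lambda_*}=\lambda e^{-\lambda}$, and let $\mathrm{GWT}_\infty(\lambda)$ be $\mathrm{GWT}(\lambda)$ conditioned to be infinite. Put
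$$\theta_0(c)=\Big(1-\frac{c_*}{c}\Big)\Big(\frac{c+c_*}{2}-1\Big)\quad\text{for }c>1,\qquad \theta_0(c)=0\quad\text{for }c\le1 .$$

**Theorem 1.2.** *Let $S=S(n,m)$ and $2m/n\to c<2+2\theta$.*

(i) *If $\theta\ge\theta_0(c)$, then $S\Rightarrow\mathrm{GWT}(c)$.*

(ii) *If $\theta\le\theta_0(c)$, there is a unique $\lambda>1$ such that*
$$c=\lambda_*+a\lambda,\qquad\text{where } a=\frac{2\theta}{\lambda+\lambda_*-2}.\tag{1.1}$$
*Moreover, $0<a<1$ and $S\Rightarrow a\,\mathrm{GWT}_\infty(\lambda)+(1-a)\,\mathrm{GWT}(\lambda_*)$.*

For $c\in(1,2)$ and $\theta\to0$ we get $\lambda\to1$ and $a\to c-1$, which matches Theorem 1.1. Our main result concerns the threshold itself, where new limits appear.

**Definition 1.3.** For $\beta\in[0,1]$ let
$$\psi(z)=\sum_{d\ge2}\frac{((d-1)!)^\beta}{d!}\,z^d ,$$
and let $z>0$ be the unique solution of
$$\Big(1-\frac{z}{\psi'(z)}\Big)\Big(\frac{z\psi'(z)}{2\psi(z)}-1\Big)=\theta.\tag{1.2}$$
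Put
$$\rho=1-\frac z{\psi'(z)},\qquad p_d=\frac{((d-1)!)^\beta z^d}{d!\,\psi(z)}\quad(d\ge2).$$
The random rooted tree $T_{\theta,\beta}$ is built in three independent steps.

1. Take a path $r_0\dots r_L$ with root $r_0$, where $\mathbb P[L=j]=\rho(1-\rho)^j$ for $j\ge0$.
2. Grow a Galton–Watson tree from $r_L$, called the *backbone*. The vertex $r_L$ has $d$ children with probability $p_d$. Each later vertex has $d-1$ children with probability proportional to $dp_d$.
3. Attach an independent $\mathrm{GWT}(1-\rho)$ at every vertex obtained so far.

For $\beta=0$ the backbone degrees are Poisson, conditioned to be at least two. For $\beta=1$ the backbone has geometric offspring, as in the one-face maps of [2].

Define
$$\eta(\beta)=\rho\sum_{d\ge2}p_d\log (d-1)!,\qquad \Lambda(\beta)=-\log(1-\rho)-\rho+\theta\Big(\log\frac{2(\rho+\theta)}{z^2}-1\Big).$$
The function $\eta$ is continuous and strictly increasing (Lemma 2.2). The position of $m$ relative to the threshold is measured by
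$$f=m-n-h,\qquad \tau_n=\frac{f\log n}{n}-\iota\,\theta\log2 .$$
By the *core* of a graph we mean its maximal subgraph of minimum degree at least two.

**Theorem 1.4.** *Let $m=n+h+o(n)$ and $\tau_n\to\tau\in[-\infty,\infty]$. Put*
$$\beta=\beta(\tau)=\begin{cases}0&\text{if }\tau\le\eta(0),\\ \eta^{-1}(\tau)&\text{if }\eta(0)<\tau<\eta(1),\\ 1&\text{if }\tau\ge\eta(1).\end{cases}$$
*Then $S(n,m)\Rightarrow T_{\theta,\beta}$. Moreover, whp the core has $(\rho+o(1))n$ vertices, and for each $d\ge2$ a proportion $p_d+o(1)$ of them have degree $d$ in the core.*

The proof also gives the size of the class.

**Theorem 1.5.** *If $m=n+h+o(n)$, then*
$$|\mathcal S(n,m)|=n^m\exp\Big(n\min_{0\le\beta\le1}\{\Lambda(\beta)-\beta\tau_n\}+o(n)\Big).$$

Theorem 1.4 has two consequences with no counterpart in Theorem 1.1.

**Corollary 1.6.** *The trees $T_{\theta,\beta}$, $\beta\in[0,1]$, have pairwise different laws. Moreover, the following hold.*

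(i) *Let $m=\lfloor cn/2\rfloor$ and let $r$ be a uniform vertex. The upper and lower limits in $n$ of $\mathbb P[B_\ell(S(n,m),r)\cong H]$ tend to $\mathbb P[B_\ell(T_{\theta,0})\cong H]$ as $c\uparrow2+2\theta$, and to $\mathbb P[B_\ell(T_{\theta,1})\cong H]$ as $c\downarrow2+2\theta$.*

(ii) *Let $h$ be even and $m=n+h+(x+o(1))n/\log n$, where $\eta(0)<x<\eta(1)+\theta\log2$. Then the orientable and the non-orientable surface of Euler genus $h$ give different local limits.*

For example, if $\theta=1$, then $\rho\approx0.915$ for $\beta=0$ and $\rho\approx0.836$ for $\beta=1$. Thus *increasing* $m$ by $O(n/\log n)$ makes the core *smaller* by a linear number of vertices.

### 1.3. Outline of the paper

Section 2 fixes notation and Section 3 explains the strategy. Sections 4 and 5 give matching upper and lower bounds for the number of graphs that have an embedding with many faces. Section 6 applies them to the critical window. The main results are deduced in Section 7, and Section 8 contains some remarks.

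## 2. Preliminaries

### 2.1. Configurations and embeddings

Let $\mathbf d=(d_v)$ be a degree sequence on $N$ vertices with sum $2M$. Give each vertex $v$ a set of $d_v$ *darts*. A *configuration* is a perfect matching of the darts, viewed as a multigraph. There are $(2M-1)!!$ configurations, and each simple graph with degree sequence $\mathbf d$ arises from $\prod_v d_v!$ of them. For bounded degrees, the proportion of simple configurations is bounded away from zero [5]. In a *partial configuration* some darts, called *legs*, are unmatched.

An *embedding* of a multigraph means a cellular embedding of each component in its own closed surface. These surfaces must be orientable if $\iota=0$ and are arbitrary if $\iota=1$. The Euler genus $\mathrm{eg}$ of an embedding is the sum of their Euler genera. We use the following standard facts [19, Chapters 3 and 4].

An embedding is described by a rotation (a cyclic order of the darts) at each vertex and, if $\iota=1$, a sign on each edge. Reversing one rotation and changing the signs of the incident non-loop edges gives the same embedding. Hence the signs can be normalised on a spanning forest. The number of rotation systems is
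$$R(\mathbf d)=\prod_v(d_v-1)!,\qquad\text{where }(-1)!:=1 .$$
If there are $\kappa$ components and $F$ faces, then
$$F-\kappa=M-N+\kappa-\mathrm{eg}.\tag{2.1}$$
A graph that embeds in $\Sigma$ has an embedding with $\mathrm{eg}\le h$. Conversely, a graph with an embedding satisfying $\mathrm{eg}\le h-1$ embeds in $\Sigma$. Since $F\ge\kappa$, every graph of cycle rank $M-N+\kappa\le h-1$ embeds in $\Sigma$.

### 2.2. Local statistics

A *type* $W$ consists of a radius $\ell$ and a finite rooted graph whose vertices are marked with integers. A vertex of a multigraph $G$ has type $W$ if its $\ell$-ball, marked with the degrees in $G$, is isomorphic to $W$. Let $X_W(G)$ count these vertices. For a limit tree $T$, let $\pi_W(T)$ be the probability that the root has type $W$.

For each radius the numbers $\pi_W(T)$ sum to one. So to prove $G\Rightarrow T$, it suffices to show for every $W$ and $\varepsilon$ that $|X_W(G)-\pi_W(T)n|\le\varepsilon n$ with probability $1-e^{-\Omega(n)}$.

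**Lemma 2.1.** *Adding or deleting an edge changes $X_W$ by at most a constant depending only on $W$.*

*Proof.* Suppose $v$ has type $W$ in exactly one of the two graphs. In that graph, a path of length at most $\ell$ joins $v$ to an end of the edge, and all degrees on the path are bounded by the largest mark of $W$. There are boundedly many such $v$. ∎

By the Azuma–Hoeffding inequality (see [22, Theorem 2.19] for configurations), it follows that
$$\mathbb P\big[|X_W-\mathbb EX_W|>\varepsilon n\big]\le e^{-\Omega(n)}\tag{2.2}$$
for the union of a uniform configuration with $O(n)$ darts and $O(n)$ independent random edges. The same holds for $G(n,m)$ with $m=O(n)$. Conditioning on the number of edges, it also holds for the binomial random graph with edge probability $\lambda/n$.

### 2.3. The parameters of the limit tree

With $z$ as in Definition 1.3, put for $r\in[0,1]$
$$\Phi(r)=-r\log r-(1-r)\log(1-r)+(r+\theta)\big(\log(2r+2\theta)-1\big),$$
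$$\Phi_\beta(r)=\Phi(r)+r\log\psi(z)-2(r+\theta)\log z .$$
For a distribution $\mu$ on $\{2,3,\dots\}$ with mean $2+2\theta/r$, put
$$I(r,\mu)=\Phi(r)-r\sum_d\mu_d\log(\mu_d\,d!),\qquad E(r,\mu)=r\sum_d\mu_d\log(d-1)! .$$
By (1.2), $p$ has mean $2+2\theta/\rho$. Also $E(\rho,p)=\eta(\beta)$.

**Lemma 2.2.**

(i) *Equation (1.2) has a unique solution, which is continuous in $\beta$.*

(ii) *The function $\Phi_\beta$ has its unique maximum at $\rho$, and $\Phi_\beta(\rho)=\Lambda(\beta)=I(\rho,p)+\beta\eta(\beta)$.*

(iii) *The function $\eta$ is continuous and strictly increasing. For real $\tau$, the minimum of $\Lambda(\beta)-\beta\tau$ over $[0,1]$ is attained at $\beta(\tau)$.*

*Proof.* (i) The radius of convergence of $\psi$ is $\infty$ for $\beta<1$ and $1$ for $\beta=1$. As $z$ increases to it, $\psi'(z)/z$ increases strictly from $1$ to $\infty$, and $z\psi'(z)/\psi(z)$ increases strictly from $2$ to $\infty$. So the left side of (1.2) increases strictly from $0$ to $\infty$. It is jointly continuous in $(z,\beta)$ inside the region of convergence. This gives the continuity of $z$, and also of $\eta$.

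(ii) We have $\Phi''(r)=-1/r-1/(1-r)+1/(r+\theta)<0$ and
$$\Phi_\beta'(r)=\log\frac{2(1-r)(r+\theta)\psi(z)}{rz^2}.$$
This vanishes at $\rho$, because $2(\rho+\theta)/\rho=z\psi'(z)/\psi(z)$ and $1-\rho=z/\psi'(z)$. Substitution gives $\Phi_\beta(\rho)=\Lambda(\beta)$. The remaining equality is the case $(r,\mu)=(\rho,p)$ of the identity
$$I(r,\mu)+\beta E(r,\mu)=\Phi_\beta(r)-r\sum_d\mu_d\log(\mu_d/p_d).\tag{2.3}$$

(iii) Since
$$p_2p_4/p_3^2=\tfrac34\,(3/2)^\beta,\tag{2.4}$$
different values of $\beta$ give different distributions $p$. Apply (2.3) to the pair $(r,\mu)$ that belongs to $\beta'\ne\beta$. Relative entropy is positive, so
$$\Lambda(\beta')+(\beta-\beta')\eta(\beta')<\Lambda(\beta).$$
Adding the same inequality with $\beta$ and $\beta'$ exchanged shows that $\eta$ is strictly increasing. Taking $\beta'=\beta(\tau)$ gives the claim about the minimum. ∎

## 3. Proof strategy for main results

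### 3.1. Embeddings against faces

Near the threshold, a graph in $\mathcal S(n,m)$ needs an embedding with about $f$ faces. A core with degree sequence $\mathbf d$ has about $\mathcal R=R(\mathbf d)2^{\iota\theta n}$ embeddings. In a random graph, each of them has $f$ faces with probability about $n^{-f}$. We show that this first moment is sharp: up to a factor $e^{o(n)}$, the proportion of embeddable graphs is
$$\min\{1,\mathcal Rn^{-f}\}.$$

As $\log\mathcal R$ is linear in $n$, the two terms compete when $f$ has order $n/\log n$. For small $\tau$ the minimum is $1$, and graphs are not reweighted. For large $\tau$ they are weighted by $R(\mathbf d)$. In between, the degree sequence adjusts so that $\mathcal R\approx n^f$, and $\beta$ is the Lagrange multiplier of this constraint. The mechanism resembles freezing in Derrida's random energy model [10].

### 3.2. The lower bound

The main task is to produce many *distinct* embeddable graphs. We take a random graph with a random embedding, cut the faces into short arcs, and close each arc with a new edge. We then use the second moment method to bound how often two embeddings yield the same new edges.

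If the two arcs behind a new edge agree, they fix part of the second embedding. If they disagree, they form a cycle, which allows one old edge to be erased and later recovered. The difficulty is to recover almost all these edges simultaneously.

### 3.3. From counting to local limits

We count graphs by their core and the attached forest, as in [15, 20]. The upper bound is exponentially smaller for graphs with atypical local statistics, so the matching lower bound forces convergence.

Below the threshold, embeddability is essentially a bound on the number of components. There we use a colouring device of Bollobás, Grimmett, and Janson [6].

## 4. Graphs with many faces: upper bound

**Lemma 4.1.** *Let $\mathbf d$ be a degree sequence on $N$ vertices with sum $2M$. Let $\mathcal B$ be a set of configurations, each having at most $\kappa$ components and an embedding with at least $j$ more faces than components. Let $\mathcal B^+$ contain every configuration obtained from a member of $\mathcal B$ by rematching the darts of $j$ edges. Then*
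$$|\mathcal B|\le|\mathcal B^+|\;R(\mathbf d)\,2^{\iota(M-N+\kappa)}\,\frac{4^j\binom Mj}{(2j-1)!!}.$$

*Proof.* For $\alpha\in\mathcal B$ fix such an embedding. Its dual graph contains a forest with $j$ edges. Cut the corresponding edges of $\alpha$ into legs. This gives a partial configuration $\alpha_0$ with the same components. Each face of $\alpha_0$ is a union of old faces glued along a tree, so it is a disc. The cut edges are non-crossing chords of these discs.

Given $\alpha_0$, there are at most $R(\mathbf d)2^{\iota(M-N+\kappa)}$ possibilities for its embedding, with the legs included in the rotations. The embedding determines the cyclic order of the legs around each face. There are then at most $4^j$ non-crossing matchings of the legs.

Finally, $\alpha_0$ has $(2j-1)!!$ completions, all in $\mathcal B^+$, and each configuration completes $\binom Mj$ partial configurations with $2j$ legs. So there are at most $|\mathcal B^+|\binom Mj/(2j-1)!!$ possibilities for $\alpha_0$. ∎

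Let $M=O(n)$. Since $(2j-1)!!\ge(j/e)^j$, the last fraction in the lemma is at most $n^{-j}e^{O(n)}$. If $j=o(n)$, it is at most $n^{-j}e^{o(n)}$.

**Corollary 4.2.** *Let $m=O(n)$ and $j\ge0$. At most $n^{m-j}e^{O(n)}$ graphs in $\mathcal S(n,m)$ have at least $h+n-m+j$ components.*

*Proof.* By (2.1), such a graph has an embedding with at least $j$ more faces than components. Apply Lemma 4.1 to each of the $e^{O(n)}$ degree sequences, with $\mathcal B^+$ the set of all configurations, and divide by $\prod_vd_v!\ge R(\mathbf d)$. ∎

## 5. Graphs with many faces: lower bound

**Theorem 5.1.** *Fix $\Delta$. Let $\mathbf d$ be a degree sequence on $N\to\infty$ vertices with sum $2M$ and $3\le d_v\le\Delta$. Put $\mathcal R=R(\mathbf d)2^{\iota(M-N)}$, and let $t$ be an integer with $N/\log^2N\le t=o(N)$. Then at least*
$$\frac{(2M-1)!!}{\prod_vd_v!}\,\min\{\mathcal R,N^t\}\,e^{-o(N)}$$
*simple graphs arise from a graph with degree sequence $\mathbf d$ by adding $t$ edges and have an embedding with $\mathrm{eg}\le M-N+2\Delta N/\log^3N$.*

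We keep this notation for the rest of the section.

### 5.1. Corners and arcs

A *corner* is a pair of darts that are consecutive at a vertex. Since $d_v\ge3$, the vertex $v$ has $d_v$ distinct corners.

For $\iota=0$ we identify an embedding with its rotation system. For $\iota=1$ an embedding amounts to the following data:

- an undirected cyclic order at each vertex;
- for each edge $\{x,y\}$, one of the two bijections between the corners containing $x$ and the corners containing $y$.

In both cases every configuration has exactly $\mathcal R$ embeddings. For a partial configuration we use the same data, with bijections only on the edges that are present.

A face is a cyclic sequence of corners, with consecutive corners linked by an edge. Each corner occurs exactly once in the faces, and each edge is traversed twice.

An *arc* is a sequence of consecutive corners of a face. Each of its corners is recorded as an ordered pair (entering dart, leaving dart). For $\iota=0$ we always traverse faces in the direction given by the rotations. An arc traces a non-backtracking walk, and every single edge is traced by an arc.

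Give each corner at $v$ the weight
$$w_v=\frac1{d_v}\log\big((d_v-1)!\,2^{\iota(d_v/2-1)}\big)\in\big[\tfrac13\log2,\ \Delta\big].$$
The weights of all corners sum to $\log\mathcal R$.

**Lemma 5.2.** *In a partial configuration, prescribe $k$ arcs with no common corner and with total weight $w$. At most $4^k\,\mathcal Re^{-w}$ embeddings contain all these arcs.*

*Proof.* Consider a vertex $v$ of degree $d$ with $d-u$ prescribed corners. We show that it contributes a factor of at most $e^{uw_v}$. The product of these factors over all vertices is $\mathcal Re^{-w}$. For $u=0$ the factor is $1$, so let $u\ge1$. The prescribed corners then join the darts at $v$ into $u$ paths.

If $\iota=0$, there are $(u-1)!$ rotations at $v$. As $((d-1)!)^{1/d}$ is non-decreasing in $d$, this is at most $((d-1)!)^{u/d}=e^{uw_v}$.

Now let $\iota=1$. Suppose $b$ of the $u$ paths are non-trivial, so that $b\le\min\{u,d-u\}$. There are $(u-1)!\,2^{b-1}$ undirected cyclic orders at $v$, and $u-b$ darts at $v$ lie in no prescribed corner.

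The bijection on an edge traversed by a prescribed arc is determined. Apart from at most $2k$ edges at the ends of the arcs, every other edge has both its darts outside the prescribed corners. Up to a total factor $4^k$, the contribution of $v$ is therefore $(u-1)!\,2^{b-1}2^{(u-b)/2}$. Putting $\gamma_d=((d-1)!/2)^{1/d}$, we have to show
$$\tfrac12(u-1)!\,2^{b/2}\le\gamma_d^{\,u}.$$

For $u\le2$ the left side is at most $1\le\gamma_d^u$. For $u\ge3$ it equals $\gamma_u^u2^{b/2}$. Stirling's bound gives $\gamma_i\le i/e$ for $i\ge3$, and hence
$$\log\frac{\gamma_{i+1}}{\gamma_i}=\frac{\log(i/\gamma_i)}{i+1}\ge\frac1{i+1}.$$
Since $u+b\le d$ and $b\le u$, we obtain $u\log(\gamma_d/\gamma_u)\ge ub/(u+b)\ge b/2$, which suffices. ∎

### 5.2. The construction

Fix $\varepsilon\in(0,1/2)$. Put $B=\lceil2/\varepsilon\rceil$, choose $K$ with $(1-B^{-3})^K\le\varepsilon/2$, and put
$$L=7K+1,\qquad \ell_0=\lceil\log^3N\rceil,\qquad s=(1-\varepsilon)\frac{\log\mathcal R}{t}.$$
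Then $s\to\infty$ and $s=O(\log^2N)$.

Let $\alpha$ be a configuration with an embedding $\mathcal E$. Call an arc *short* if it has at most $\ell_0$ corners. Put $U_0(v)=\{v\}$, and obtain $U_{i+1}(v)$ from $U_i(v)$ by adding the walks of all short arcs that meet it. Call $v$ *tame* if $U_L(v)$ is a tree. Call $(\alpha,\mathcal E)$ *good* if $\alpha$ is simple and at most $\sqrt N$ vertices are not tame.

**Lemma 5.3.** *There are $\Omega\big((2M-1)!!\,\mathcal R\big)$ good pairs.*

*Proof.* Generate a uniform pair by choosing the rotations first. Then expose the edges one at a time, together with independent uniform signs if $\iota=1$.

The graph $U_L(v)$ is found by exposing at most $Q=(4\Delta\ell_0)^L$ edges. Each of them leads to a vertex already seen with probability $O(Q/N)$. If this never happens, $v$ is tame. The expected number of vertices that are not tame is therefore $O(Q^2)=o(\sqrt N)$. The claim follows from Markov's inequality, since $\alpha$ is simple with probability bounded away from zero. ∎

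Let $(\alpha,\mathcal E)$ be good. A face with at most $\ell_0$ corners contains a cycle, so its vertices are not tame. Hence the number of faces satisfies
$$F\le 2M/\ell_0+\Delta\sqrt N\le2\Delta N/\log^3N.\tag{5.1}$$

Cut each face into disjoint arcs of weight in $[s,s+\Delta]$ and a remainder of weight less than $s$. As $sF=o(N)$, this gives at least $(1-o(1))t/(1-\varepsilon)$ arcs. All of them are short, and at most $\Delta\sqrt N=o(t)$ start at a vertex that is not tame. Select $t$ of the others by a fixed rule, and call them *segments*. We use the same symbol for a segment and for its walk. Segments have two properties.

**(P1)** *Each segment is a path.* It is a non-backtracking walk in a tree.

**(P2)** *Two segments have at most one common edge.* If they meet, their union lies in a tree, so their intersection is a path. Two consecutive common edges would give a common corner.

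Join the two ends of each segment by a new edge, drawn in its face. The segments are disjoint arcs, so the new edges do not cross. By (2.1), (5.1) and $\kappa\le F$, the resulting graph has an embedding with
$$\mathrm{eg}\le M-N+F\le M-N+2\Delta N/\log^3N.$$

The resulting graph is simple. Indeed, segments are paths with more than one edge. A segment whose ends are adjacent, or two segments with the same ends, would give a cycle in $U_2(v)$ for a tame vertex $v$.

The *code* of $(\alpha,\mathcal E)$ consists of $\alpha$ and the set of the $t$ pairs (first corner, last corner) of its segments. The code determines the resulting graph. Conversely, a graph arises from at most
$$\binom{M+t}{t}(2\Delta^4)^t\prod_vd_v!=e^{o(N)}\prod_vd_v!\tag{5.2}$$
codes. It remains to show that there are many distinct codes.

### 5.3. Collisions

A *collision* is a triple $(\alpha,\mathcal E,\mathcal E')$ such that $(\alpha,\mathcal E)$ and $(\alpha,\mathcal E')$ are good and have the same code. Index their segments as $P_1,\dots,P_t$ and $P_1',\dots,P_t'$, so that $P_i$ and $P_i'$ have the same first corner and the same last corner. Put $A=\{i:P_i=P_i'\}$.

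**Lemma 5.4.** *For every collision there are labels $\lambda_i\in[B]$ for $i\notin A$, and a set $D\subseteq[t]\setminus A$ with $|D|\ge(1-\varepsilon)(t-|A|)$, with the following property. For each $i\in D$ there is an edge $a_i$ of $P_i'$ that is not on $P_i$, and that is not on $P_k\cup P_k'$ for any $k\notin A\cup\{i\}$ with $\lambda_k\le\lambda_i$.*

*Proof.* Fix $i\notin A$. The segments $P_i$ and $P_i'$ are different paths with the same ends, so their union contains a cycle. Let $E_i$ be the set of edges of $P_i'$ that are not on $P_i$. For $a\in E_i$ put
$$O(a)=\{k\notin A\cup\{i\}: a\text{ lies on }P_k\cup P_k'\}.$$
The faces of each embedding traverse $a$ twice, and $P_i'$ accounts for one of these four traversals. So $|O(a)|\le3$.

We claim that $E_i$ contains $K$ edges whose sets $O(a)$ are pairwise disjoint. Otherwise, take a maximal such family. It has fewer than $K$ edges, and the union $O$ of its sets has fewer than $3K$ elements. Every other edge of $E_i$ lies on $P_k$ or $P_k'$ for some $k\in O$. By (P2) for $\mathcal E'$, each $P_k'$ covers at most one edge of $E_i$.

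So $E_i$ is covered by at most $4K$ single edges and at most $3K$ segments of $\mathcal E$, each meeting $P_i'$. Thus $P_i\cup P_i'$ lies in a connected union of at most $7K+1=L$ short arcs of $\mathcal E$, one of which is $P_i$. This union lies in $U_L(v)$, where $v$ is the first vertex of $P_i$. That contradicts the tameness of $v$ and proves the claim.

Now choose the labels independently and uniformly. Put $i$ into $D$ if $\lambda_i<B$ and, for one of these $K$ edges $a$, all members of $O(a)$ have label $B$. This fails with probability at most $1/B+(1-B^{-3})^K\le\varepsilon$. Hence some choice of labels gives a large enough $D$. ∎

The edges $a_i$ are distinct, since $a_i=a_k$ would imply both $\lambda_k>\lambda_i$ and $\lambda_i>\lambda_k$.

**Lemma 5.5.** *The number of collisions is at most*
$$(2M-1)!!\;\mathcal R^2\,\min\{\mathcal R,N^t\}^{-(1-\varepsilon)}\,e^{o(N)}.$$

*Proof.* Fix $j=|A|$ and $b=|D|\ge(1-\varepsilon)(t-j)$. Let $\alpha_0$ be obtained from $\alpha$ by cutting the edges $a_i$, $i\in D$, into legs. We record the following data.

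1. *The partial configuration $\alpha_0$.* The number of choices is
$$\binom{2M}{2b}(2M-2b-1)!!\le(2M-1)!!\,N^{-b}e^{o(N)}.$$

2. *The restriction of $\mathcal E$ to $\alpha_0$.* There are at most $\mathcal R$ choices.

3. *Marks on ordered corners.* We mark the last corners of all segments. For $i\in D$ we mark the first corner of $P_i$ with $\lambda_i$. The cut edges split the segments $P_i$, $i\in A$, into at most $3t$ pieces, and we mark the first and last corners of the pieces with two further symbols. This is a set of $O(t)$ marks among $O(N)$ possible ones, so there are $e^{o(N)}$ choices.

4. *The restriction of $\mathcal E'$ to $\alpha_0$.* The earlier data determine the pieces. These are arcs of $\mathcal E'$ of total weight at least $js$. By Lemma 5.2 there are at most $\mathcal Re^{-js+o(N)}$ choices.

5. *If $\iota=1$, two bits for each cut edge.* They specify its bijections in $\mathcal E$ and $\mathcal E'$, and are read when the edge is restored. There are $4^b=e^{o(N)}$ choices.

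These data determine the collision. To see this, we restore the cut edges in increasing order of their labels.

Let $i\in D$, and suppose that all cut edges with smaller labels have been restored. If $a_k$ lies on $P_i\cup P_i'$ and $k\ne i$, then $\lambda_k<\lambda_i$ by Lemma 5.4. So $P_i$ is intact, and $P_i'$ lacks only $a_i$, which it traverses once.

Starting from the marked first corner, follow $\mathcal E$ until reaching a corner marked as the last corner of a segment. This is the common last corner of $P_i$ and $P_i'$. Now follow $\mathcal E'$ forwards from the first corner and backwards from the last corner. Each walk stops at a leg, and these two legs form $a_i$. Thus $\alpha$, $\mathcal E$ and $\mathcal E'$ are recovered.

Since $e^{-js}=\mathcal R^{-(1-\varepsilon)j/t}$, the number of collisions with the given $j$ and $b$ is at most
$$(2M-1)!!\,\mathcal R^2\big(N^{-(t-j)}\mathcal R^{-j/t}\big)^{1-\varepsilon}e^{o(N)}.$$
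The bracket is largest at $j=0$ or $j=t$. Summing over the at most $(t+1)^2$ pairs $(j,b)$ completes the proof. ∎

### Proof of Theorem 5.1

By the Cauchy–Schwarz inequality, the number of codes is at least the square of the number of good pairs divided by the number of collisions. By Lemmas 5.3 and 5.5, it is at least
$$(2M-1)!!\,\min\{\mathcal R,N^t\}^{1-\varepsilon}e^{-o(N)}.$$
Divide by (5.2). Since $\min\{\mathcal R,N^t\}^{\varepsilon}\le\mathcal R^\varepsilon=e^{O(\varepsilon N)}$ and $\varepsilon$ is arbitrary, the theorem follows. ∎

## 6. Local structure in the critical window

In this section $f=o(n)$, $\tau_n\to\tau$ and $\beta=\beta(\tau)$. We put
$$\Xi=n^m\exp\big(n\Lambda(\beta)-n\beta\tau_n\big),\qquad\pi_W=\pi_W(T_{\theta,\beta}).$$

**Lemma 6.1.** *We have $|\mathcal S(n,m)|\le\Xi e^{o(n)}$. Moreover, for every type $W$ and every $\varepsilon>0$, all but $\Xi e^{-\Omega(n)}$ graphs in $\mathcal S(n,m)$ satisfy the following.*

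(a) *The core has between $(\rho-\varepsilon)n$ and $(\rho+\varepsilon)n$ vertices.*

(b) *The degree distribution of the core is within $\varepsilon$ of $p$ in total variation.*

(c) $|X_W-\pi_Wn|\le\varepsilon n$.

*Proof.* Put $k_0=2|f|+n/\sqrt{\log n}=o(n)$. By Corollary 4.2, the number of graphs in $\mathcal S(n,m)$ with more than $k_0$ components is at most
$$n^{m-|f|}\exp\big(O(n)-n\sqrt{\log n}\big).$$
As $\Xi\ge n^{m-|f|}e^{-O(n)}$, we may disregard these graphs.

Consider a remaining graph with $N$ core vertices and $k\le k_0$ tree components. Its core has $M=N+k+m-n$ edges. Choose a root in each tree component. Every other vertex outside the core has a *parent*, its neighbour in the direction of the core or of that root. The graph is determined by:

- the vertex set of the core and the set of the $k$ roots;
- the parent function, for which there are at most $n^{n-N-k}$ choices;
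- the degree sequence $\mathbf d$ of the core and a configuration $\alpha$.

Each graph corresponds to $\prod_vd_v!$ configurations. By (2.1), the core has an embedding with at least $f$ more faces than components.

Fix all these data except $\alpha$. Let $\mathcal B$ be the set of $\alpha$ that give one of the remaining graphs in $\mathcal S(n,m)$ and violate (c). Let $\mathcal B^+$ be the set of all $\alpha$ for which the resulting multigraph has $|X_W-\pi_Wn|>\varepsilon n/2$. By Lemma 2.1, rematching $o(n)$ edges of a member of $\mathcal B$ gives a member of $\mathcal B^+$. We claim that
$$|\mathcal B|\le|\mathcal B^+|\min\big\{1,R(\mathbf d)e^{-n\tau_n+o(n)}\big\}\le|\mathcal B^+|\,R(\mathbf d)^\beta e^{-n\beta\tau_n+o(n)}.\tag{6.1}$$
For $f>0$ the first inequality follows from $\mathcal B\subseteq\mathcal B^+$ and Lemma 4.1 with $j=f$. For $f\le0$ it is trivial, because $\tau_n\le0$. The second inequality is $\min\{1,x\}\le x^\beta$. The same bound holds if we drop the reference to (c) and let $\mathcal B^+$ consist of all configurations.

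Next, note that
$$\frac{R(\mathbf d)^\beta}{\prod_vd_v!}=\psi(z)^Nz^{-2M}\prod_vp_{d_v}.$$
Since $n-N-k+M=m$, Stirling's formula gives, uniformly in $N$ and $k\le k_0$,
$$\binom nN\binom{n-N}kn^{n-N-k}(2M-1)!!\,\psi(z)^Nz^{-2M}=n^me^{n\Phi_\beta(N/n)+o(n)}.$$

Let $G^*$ be the random multigraph obtained from fixed sets of core vertices and roots by choosing all parents independently and uniformly from $[n]$, and $\alpha$ uniformly. Summing (6.1), the number of graphs with the given $N$ and $k$ that violate (c) is at most
$$n^me^{n\Phi_\beta(N/n)-n\beta\tau_n+o(n)}\sum_{\mathbf d}\Big(\prod_vp_{d_v}\Big)\,\mathbb P\big[|X_W(G^*)-\pi_Wn|>\varepsilon n/2\big].\tag{6.2}$$
The sum is over the degree sequences with total $2M$. Without the probability, (6.2) bounds the number of all the graphs with these $N$ and $k$. The sum is at most one, so Lemma 2.2(ii) gives $|\mathcal S(n,m)|\le\Xi e^{o(n)}$.

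Fix $\delta>0$. By Lemma 2.2(ii), the values of $N$ with $|N/n-\rho|>\delta$ contribute at most $\Xi e^{-\Omega(n)}$. For the other values of $N$, the product $\prod_vp_{d_v}$ is the law of $\Theta(n)$ independent degrees. By Chernoff's bound, the sequences whose empirical distribution is more than $\delta$ from $p$ also contribute at most $\Xi e^{-\Omega(n)}$. This proves (a) and (b).

For (c), consider $G^*$ along any sequence with $N/n\to\rho$, $k=o(n)$ and empirical degree distribution tending to $p$. Then $2M/N\to2+2\theta/\rho$, which is the mean of $p$. Explore $G^*$ from a uniform vertex.

- Successive parents are uniform. So the chain of parents reaches the core after $j$ steps with limiting probability $\rho(1-\rho)^j$.
- It enters the core at a uniform core vertex. Seen from there, the configuration converges locally to the backbone; see [13, Chapter 4].
- Any fixed number of explored vertices have asymptotically independent $\mathrm{Po}(1-\rho)$ numbers of further children.

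This is the construction of $T_{\theta,\beta}$, so $\mathbb EX_W(G^*)/n\to\pi_W$. Consequently, if $\delta$ is small enough, then $|\mathbb EX_W(G^*)-\pi_Wn|\le\varepsilon n/4$ for all the remaining $N$, $k$ and $\mathbf d$, once $n$ is large. By (2.2), the probability in (6.2) is then $e^{-\Omega(n)}$. ∎

**Lemma 6.2.** *We have $|\mathcal S(n,m)|\ge\Xi e^{-o(n)}$.*

*Proof.* Let $\mu$ be $p$ conditioned on $d\le\Delta$, and define $r$ by requiring that $\mu$ has mean $2+2\theta/r$. As $\Delta\to\infty$, we have
$$r\to\rho,\qquad I(r,\mu)\to I(\rho,p),\qquad E(r,\mu)\to\eta(\beta).$$
Fix $\Delta$ so large that $r<1$, and put $t=\max\{f,0\}+\lceil n/\log^2n\rceil$. Choose integers $N_d=r\mu_dn+o(n)$ for $2\le d\le\Delta$ such that
$$\sum_d(d-2)N_d=2(m-n-t).$$
This is possible by adjusting $N_3$, because $r\sum_d(d-2)\mu_d=2\theta$. Put
$$N=\sum_dN_d,\qquad N'=N-N_2,\qquad M'=N'+m-n-t .$$
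We construct graphs in four steps.

1. Choose disjoint sets $V_d\subseteq[n]$ of sizes $N_d$.
2. On $\bigcup_{d\ge3}V_d$, choose a graph given by Theorem 5.1, for the sequence that has degree $d$ on $V_d$. It has $M'+t$ edges.
3. Subdivide its edges with the vertices of $V_2$. There are $\prod_{i=0}^{N_2-1}(M'+t+i)$ ways to do this.
4. Attach the remaining vertices by a forest rooted at the $N$ vertices used so far. There are $Nn^{n-N-1}$ such forests.

The result has $m$ edges, and it has an embedding with
$$\mathrm{eg}\le m-n-t+O(n/\log^3n)\le h-1.$$
So it lies in $\mathcal S(n,m)$. The resulting graph, together with the set of $t$ edges added in step 2, determines all choices. Hence each graph is obtained at most $\binom{M'+t}t=e^{o(n)}$ times.

With $M=N+m-n$, we have
$$(2M'-1)!!\;(N')^t\prod_{i=0}^{N_2-1}(M'+t+i)=(2M-1)!!\;2^{-N_2}e^{o(n)}.$$
Therefore
$$|\mathcal S(n,m)|\ge\frac{n!}{(n-N)!\prod_dN_d!}\cdot\frac{(2M-1)!!}{\prod_d(d!)^{N_d}}\cdot n^{n-N}\min\{1,\mathcal Rn^{-t}\}\,e^{-o(n)},$$
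where $\log\mathcal R=nE(r,\mu)+\iota\theta n\log2+o(n)$. By Stirling's formula, the right side equals
$$n^m\exp\big(nI(r,\mu)+n\min\{0,E(r,\mu)-\tau_n\}+o(n)\big).$$

Let $\Delta\to\infty$. By Lemma 2.2(ii), the coefficient of $n$ in the exponent becomes
$$\Lambda(\beta)-\beta\eta(\beta)+\min\{0,\eta(\beta)-\tau_n\}+o(1).$$
In each of the three cases in the definition of $\beta(\tau)$, this equals $\Lambda(\beta)-\beta\tau_n+o(1)$. ∎

## 7. Proofs of main results

### 7.1. Proof of Theorems 1.4 and 1.5

By Lemmas 6.1 and 6.2, $|\mathcal S(n,m)|=\Xi e^{o(n)}$, and (a)–(c) of Lemma 6.1 hold in $S(n,m)$ with probability $1-e^{-\Omega(n)}$. This proves Theorem 1.4.

For Theorem 1.5, pass to a subsequence along which $\tau_n$ converges in $[-\infty,\infty]$. By Lemma 2.2(iii), the minimum is attained at $\beta(\tau_n)$. This tends to $\beta(\tau)$, and it equals $\beta(\tau)$ for large $n$ if $\tau$ is infinite. So the formula in Theorem 1.5 equals $\Xi e^{o(n)}$. ∎

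### 7.2. Proof of Corollary 1.6

The backbone of $T_{\theta,\beta}$ is the union of its two-way infinite paths. Given that the root lies in the backbone, its degree there has law $p$. By (2.4), the law of $T_{\theta,\beta}$ therefore determines $\beta$.

Part (ii) follows because $\beta(x)\ne\beta(x-\theta\log2)$ in the stated range.

Suppose (i) fails. Then there are $c_k\to2+2\theta$, all on the same side, and for each $k$ arbitrarily large $n_k$ at which the probability is a fixed distance from the claimed value. If $n_k$ grows fast enough, then along this sequence $f=o(n)$, and $\tau_n$ tends to $-\infty$ or $+\infty$ according to the side. This contradicts Theorem 1.4, whose proof applies equally to subsequences. ∎

### 7.3. Proof of Theorem 1.2

We use classical facts about the Erdős–Rényi graph with average degree $\lambda>1$; see [13, 14]. Whp its giant component contains a proportion $\sigma+o(1)$ of the vertices, where $\sigma=1-\lambda_*/\lambda$, and has average degree $\lambda+\lambda_*+o(1)$. The rest has average degree $\lambda_*+o(1)$ and sublinear cycle rank. Also, $\mathrm{GWT}(\lambda)$ is infinite with probability $\sigma$, and conditioned to be finite it is $\mathrm{GWT}(\lambda_*)$.

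Whp the cycle rank of $G(n,m)$ is $\theta_0(c)n+o(n)$. So if $\theta>\theta_0(c)$, then whp $G(n,m)$ embeds in $\Sigma$, as observed in [11] for orientable surfaces. Part (i) then follows from (2.2). The case $\theta=\theta_0(c)$ is part (ii) with $\lambda=c$. From now on let $\theta\le\theta_0(c)$, so that $c>1$.

**The parameters.** The logarithmic mean of $\lambda$ and $\lambda_*$ is $1$, so $\lambda\lambda_*<1<(\lambda+\lambda_*)/2$. Hence
$$0<-\lambda\,\frac{d\lambda_*}{d\lambda}=\frac{\lambda_*(\lambda-1)}{1-\lambda_*}<1 .$$
It follows that $\lambda+\lambda_*$ increases in $\lambda$ and that $(2-\lambda_*)/\lambda$ decreases. Thus $a$ and $\lambda_*+a\lambda$ are strictly decreasing in $\lambda$.

At the point where $a=1$, we have $\lambda_*+a\lambda=2+2\theta>c$. At $\lambda=c$, we have $\lambda_*+a\lambda\le c$, since $\theta\le\theta_0(c)$. So (1.1) has a unique solution. It satisfies $\lambda\le c$ and $\sigma\le a<1$. Define $q\in(0,1]$ and $N$ by
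$$a=\frac{\sigma}{\sigma+q(1-\sigma)},\qquad N=\Big\lceil\frac n{\sigma+q(1-\sigma)}\Big\rceil .$$

**The colouring.** Take the binomial random graph on $[N]$ with edge probability $\lambda/N$. As in [6], colour its components independently, red with probability $q$ and blue otherwise.

Let $G$ be a graph on $[n]$ with $m$ edges and $\kappa(G)$ components. The red graph, relabelled in increasing order, equals $G$ with probability $Zq^{\kappa(G)}$. Here $Z\le2^N(\lambda/N)^m$ does not depend on $G$. Put $\kappa_0=1+\theta-c/2>0$. We first show
$$Zq^{\kappa_0n}\,|\mathcal S(n,m)|\ge e^{-o(n)}.\tag{7.1}$$

Fix a small $\delta>0$ and split $[N]=V_1\cup V_2$ with $|V_2|=\lceil\delta N\rceil$. Suppose for a moment that the edge probability on $V_1$ is $\lambda/|V_1|$. With probability $q-o(1)$, the giant component on $V_1$ is red and, by (1.1), the red graph on $V_1$ has
$$(1-\delta)n+o(n)\text{ vertices},\qquad(1-\delta)m+o(n)\text{ edges},\qquad\text{cycle rank }(1-\delta)\theta n+o(n).$$
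Returning to the edge probability $\lambda/N$ and forbidding edges between $V_1$ and $V_2$ costs a factor $e^{-O(\delta n)}$.

We now require $V_2$ to supply exactly the missing $n_2=\delta n+o(n)$ red vertices and $m_2=\delta m+o(n)$ red edges, as a forest or a connected graph. Its other vertices must be blue and isolated; for $q=1$ there are none. There are at least $n_2^{m_2}e^{-O(n_2)}$ suitable graphs on $n_2$ given vertices: take a path with $\min\{m_2,n_2-1\}$ edges and add further edges arbitrarily. So this requirement costs a factor $e^{-O(\delta\log(1/\delta)n)}$.

The whole red graph has cycle rank
$$(1-\delta)\theta n+\delta\max\{0,c/2-1\}\,n+o(n)\le h-1 .$$
It therefore lies in $\mathcal S(n,m)$, and it has at least $(\kappa_0-\delta\theta)n-o(n)$ components. Letting $\delta\to0$ proves (7.1).

**Concentration.** Let $T$ be the mixture in (ii). Call a graph on $n$ vertices *bad* if $|X_W-\pi_W(T)n|>\varepsilon n$. We claim that, for some $\gamma>0$, the red graph has $n$ vertices and is bad with probability at most $e^{-\gamma n}$.

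Fix $\varepsilon'\ll\varepsilon$. Choose $L$ such that $\mathrm{GWT}(\lambda)$ is finite with more than $L$ vertices with probability at most $\varepsilon'$. By (2.2) and Chernoff's bound, the following hold with probability $1-e^{-\Omega(n)}$, up to errors $O(\varepsilon'n)$.

- The number of vertices of type $W$ is as predicted by $\mathrm{GWT}(\lambda)$.
- So are the numbers of tree components of the various shapes with at most $L$ vertices, and a proportion $q$ of each shape is red.

These small trees contain $q(1-\sigma)N+O(\varepsilon'n)$ red vertices, and $\sigma N+O(\varepsilon'n)$ vertices lie outside them. So if exactly $n$ vertices are red, then all but $O(\varepsilon'n)$ of the vertices outside the small trees are red. The number of red vertices of type $W$ is then
$$\sigma N\,\pi_W(\mathrm{GWT}_\infty(\lambda))+q(1-\sigma)N\,\pi_W(\mathrm{GWT}(\lambda_*))+O(\varepsilon'n)=\pi_W(T)n+O(\varepsilon'n).$$
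This proves the claim.

By the claim and (7.1), the bad graphs with at most $(\kappa_0+\delta)n$ components form a proportion at most $q^{-\delta n}e^{-\gamma n+o(n)}$ of $\mathcal S(n,m)$. This is $e^{-\Omega(n)}$ for small $\delta$.

By Corollary 4.2, at most $n^{m-\delta n+o(n)}$ graphs in $\mathcal S(n,m)$ have more components. These are negligible, because (7.1) gives $|\mathcal S(n,m)|\ge n^me^{-O(n)}$. Hence $S\Rightarrow T$. ∎

## 8. Discussion

For $\tau\le\eta(0)$, Theorem 1.5 gives $|\mathcal S(n,m)|=n^me^{n\Lambda(0)+o(n)}$. Up to the error term, this is the number of all connected graphs with these parameters, found by Bender, Canfield, and McKay [3]. For $\tau\ge\eta(1)$, the count has the form $n^{n+h}e^{\Theta(n)}$ or $n^{n+h}e^{o(n)}$, and its exponential rate no longer depends on $f$. In the intermediate regime the count is exponentially smaller than both of these bounds.

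We do not treat fixed average degrees $c>2+2\theta$, apart from the one-sided statement in Corollary 1.6(i). In that range an embedding must have linearly many faces, and the cost of the marks in Lemma 5.5 is no longer $e^{o(n)}$.

Two questions about the window remain. Our estimates locate the critical points $\eta(0)$ and $\eta(1)$ only up to $o(n/\log n)$ edges, and it would be interesting to know the behaviour on finer scales. Also, Theorem 5.1 is proved by counting. We do not know whether, for $\tau>\eta(0)$, an embedding of $S(n,m)$ in $\Sigma$ can be found whp in polynomial time.
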